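\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\prob#1#2#3{\begin{description}\item[\it Name]#1\item[\it Instance]#2\item[\it Output]#3\end{description}}
\def\Decode{\textsc{SurfaceDecode}}
\def\ClassProb{\textsc{ClassProbability}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\score}{score}

\title{Maximum-likelihood decoding of the surface code\\ is hard under depolarising noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal (degenerate maximum-likelihood) decoding of the planar surface code when all qubits suffer independent depolarising noise at the same fixed rate. For every sufficiently small rate, we show that the problem is PP-hard. On the code of distance $d$, it remains NP-hard under the promise that one logical class has conditional probability at least $1-2^{-d^{1-\varepsilon}}$, for any fixed $\varepsilon>0$. Both results extend to Pauli noise of any bounded bias.
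\end{abstract}

\section{Introduction}

The surface code~\cite{BK,DKLP} protects one logical qubit by spreading it over the edges of a square grid. Noise acts on these edges, parity checks are measured, and a decoder uses the outcomes to guess what has happened to the logical qubit. The decoder's task is classical, and we describe it in those terms.

The \emph{primal graph} of the code of distance $d$ has vertices $(i,j)$ with $0\le i\le d$ and $1\le j\le d$. Those with $i=0$ and $i=d$ form the left and right boundaries, and the others are \emph{primal checks}. Horizontally or vertically consecutive vertices are joined unless both are on a boundary. The $n=d^2+(d-1)^2$ edges are the \emph{qubits}. Turning each edge through a right angle about its midpoint gives the \emph{dual graph}, whose edges are the same qubits. Its vertices at heights $\frac12$ and $d+\frac12$ form the bottom and top boundaries, and the others are \emph{dual checks}.

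An \emph{error} is a pair $E=(x,z)$ of sets of qubits. A qubit carries $X$ if it lies only in $x$, $Z$ if it lies only in $z$, $Y$ if it lies in both, and $I$ otherwise. A \emph{channel} $\pi=(p_I,p_X,p_Y,p_Z)$ draws these labels independently for all qubits. Its \emph{rate} is $p=1-p_I$. The two standard examples are
\begin{itemize}
\item \emph{independent $X/Z$ noise}, where $p_Ip_Y=p_Xp_Z$, and
\item \emph{depolarising noise}, where $p_X=p_Y=p_Z=p/3$.
\end{itemize}

The \emph{syndrome} of $E$ consists of the primal checks of odd degree in $x$ and the dual checks of odd degree in $z$. The \emph{class} of $E$ is a pair of bits: the parity of the number of edges of $x$ at the left boundary, and that of the number of edges of $z$ at the bottom boundary. Errors with equal syndrome and equal class act identically on the code. Let
\[
P_\pi(S,L)=\Pr(\text{$E$ has syndrome $S$ and class $L$}).
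\]
The decoder that fails least often is the \emph{maximum-likelihood decoder}. Given $S$, it returns a class $L$ maximising $P_\pi(S,L)$.

\subsection{Previous work}

Dennis, Kitaev, Landahl and Preskill~\cite{DKLP} expressed class probabilities as partition functions of lattice spin systems. Independent $X/Z$ noise gives two separate planar Ising models, and in this case Bravyi, Suchara and Vargo~\cite{BSV} implement the maximum-likelihood decoder in polynomial time. Depolarising noise couples the two models~\cite{Bombin}. For that case, \cite{BSV} gives a tensor-network decoder that performs well but has no worst-case guarantee.

On the negative side, Iyer and Poulin~\cite{IP} proved that maximum-likelihood decoding is \#P-hard when the input includes an arbitrary stabiliser code. The closest result to ours is due to Fischer and Miyake~\cite{FM}. They proved \#P-hardness, and hardness of approximation, for the surface code when the input specifies a separate channel for each qubit. Their reduction writes a formula into these channels, so it does not apply to uniform noise.

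Recent preprints establish NP-hardness of \emph{minimum-weight} decoding for the colour code~\cite{WT,GWK}, and for the surface code with $X$, $Y$ and $Z$ errors~\cite{GWK}. That problem asks for a single most probable error. At a fixed rate, however, the most probable error need not lie in the most probable class. To our knowledge, the complexity of maximum-likelihood decoding under depolarising noise has been open at every fixed rate $0<p<3/4$.

\subsection{Our contribution}

We settle the question for all sufficiently small rates. Theorem~\ref{thm:pp} shows that decoding is PP-hard, and hence \#P-hard under Turing reductions. Theorem~\ref{thm:gap} shows that near-ties are not the only obstacle, since it is NP-hard to find the right class even when that class is all but certain. These are worst-case results. Our bound on the rate is a very small constant, and we make no claim about rates near the error threshold.

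The method comes from Goldberg, Jerrum and McQuillan~\cite{GJM}, who proved that the hard-core partition function of a planar graph is hard to approximate. They build a lattice gadget with two phases, exchanged by a symmetry, and use a contour argument to show that it is almost always in one of them. They then connect gadgets by many parallel links. Each link has a bounded effect, but together the links force an exact solution of a planar optimisation problem. Our reduction follows this plan.

The new difficulty is that we cannot choose the graph or the weights. All we can choose is the syndrome. Our gadget is a long cycle of violated checks, and its two phases are its two perfect matchings. Such cycles are a familiar way to represent a bit in ground-state reductions, going back at least to work on spin glasses~\cite{Barahona}. A primal and a dual cycle interact where they cross, because one $Y$ is more probable than an $X$ and a $Z$ on separate qubits. At a fixed rate, fluctuations along a cycle contribute a factor exponential in its length, and this could swamp the crossings. We use reflections and a cluster expansion to show that the factor is the same in both phases, up to an exponentially small error. This is accurate enough to count optimal solutions.

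\section{Preliminaries and statement of results}

A channel is \emph{$\kappa$-balanced} if $p_X$, $p_Y$ and $p_Z$ are positive and the ratio of any two is at most $\kappa$. Depolarising noise is $1$-balanced. Section~\ref{sec:gadget} produces a constant $p_0(\kappa)>0$ for each $\kappa\ge1$, and our results hold whenever
\begin{equation}\label{eq:cond}
\text{$\pi$ is $\kappa$-balanced and has rate at most $p_0(\kappa)$.}
\end{equation}
The channel is fixed, and a syndrome is written with one bit for each check.

\prob{$\Decode(\pi)$.}{A distance $d$ and a syndrome $S$.}{A class $L$ maximising $P_\pi(S,L)$.}

\begin{theorem}\label{thm:pp}
If $\pi$ satisfies \eqref{eq:cond}, then $\Decode(\pi)$ is $\mathrm{PP}$-hard. If $\pi$ is also rational, then deciding whether a given class is a most likely one is $\mathrm{PP}$-complete.
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $\pi$ satisfy \eqref{eq:cond} and let $0<\varepsilon<1$. Then $\Decode(\pi)$ is $\mathrm{NP}$-hard even on syndromes for which one class has conditional probability at least $1-2^{-d^{1-\varepsilon}}$.
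\end{theorem}

The exponent $1-\varepsilon$ cannot be replaced by any number greater than $1$. Indeed, adding a row of qubits to $x$, a column to $z$, or both, preserves the syndrome and maps a class bijectively to any other. It changes probabilities by a factor $2^{O(d)}$.

Theorem~\ref{thm:gap} also has a consequence for the following problem.

\prob{$\ClassProb(\pi)$.}{A distance $d$, a syndrome $S$ and a class $L$.}{The value $P_\pi(S,L)$.}

\begin{corollary}
If $\pi$ satisfies \eqref{eq:cond}, then $\ClassProb(\pi)$ has no fully polynomial randomised approximation scheme unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

Such a scheme would identify the dominant class in Theorem~\ref{thm:gap}. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and so $\mathrm{NP}=\mathrm{RP}$~\cite{Ko}.

Throughout, distances are measured in the $\ell_\infty$ norm, and a qubit is located at its midpoint. We call a qubit horizontal or vertical according to its primal edge. The symbol $\oplus$ denotes symmetric difference, taken in each component for errors. Logarithms are natural.

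\section{Polymer models}

This section states the one tool from statistical mechanics that we need. A \emph{polymer model} is a finite set of objects $\Gamma$, each with a size $|\Gamma|\ge1$ and a weight $f(\Gamma)>0$, together with a symmetric and reflexive incompatibility relation $\not\sim$. Its partition function $\Xi$ is the sum of $\prod_\Gamma f(\Gamma)$ over all sets of pairwise compatible polymers. A \emph{cluster} $C$ is a non-empty set of polymers that is connected under $\not\sim$. We put $\|C\|=\sum_{\Gamma\in C}|\Gamma|$, and write $C\not\sim\Gamma$ if some member of $C$ is incompatible with $\Gamma$.

\begin{theorem}[Koteck\'y and Preiss~\cite{KP}]\label{thm:kp}
Suppose that $\sum_{\Gamma'\not\sim\Gamma}f(\Gamma')e^{2|\Gamma'|}\le|\Gamma|$ for every polymer $\Gamma$. Then $\log\Xi=\sum_C\Phi(C)$, where the sum is over clusters and $\Phi(C)$ depends only on the weights and incompatibilities within $C$. Moreover, for every $\Gamma$,
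\[
\sum_{C\not\sim\Gamma}|\Phi(C)|\,e^{\|C\|}\le|\Gamma|.
\]
\end{theorem}

\section{The gadget}\label{sec:gadget}

We fix $\kappa$ and a $\kappa$-balanced channel $\pi$ for this section. Constants implied by $O(\cdot)$ are absolute.

\subsection{Grid systems}

A \emph{grid system} of size $k$ has a set of \emph{sites}, consisting of $o=(1,1)$ and a subset of $\{1,\dots,k\}\times\{2,\dots,k\}$ containing $(1,2)$. Some sites other than $o$ are \emph{frozen}. Each pair $uv$ of horizontally or vertically consecutive sites has an integer \emph{coupling} $J_{uv}$. The coupling between $o$ and $(1,2)$ is non-zero.

An \emph{assignment} $\sigma$ gives each site a value in $\{0,1\}$, with value $0$ at frozen sites. It satisfies a positive coupling if $\sigma(u)=\sigma(v)$, and a negative coupling if $\sigma(u)\ne\sigma(v)$. Let $\score(\sigma)$ be the sum of $|J_{uv}|$ over the satisfied couplings. We will build a syndrome that simulates a given grid system.

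\subsection{Tiles, wires and phases}

Choose a positive integer $\ell$ and a large multiple $h$ of $20$. Put
\[
r=h/20,\qquad W=8h\ell\max_{uv}|J_{uv}|,\qquad D=6W+6h+1,
\]
and let $d$ be the least even integer that is at least $(k+1)D$.

A site $(i,j)$ is an \emph{$X$-site} if $i+j$ is even, and a \emph{$Z$-site} otherwise. The \emph{tile} of an $X$-site other than $o$ is the four-armed region
\[
\big([-3W,3W]\times[-W,W]\big)\cup\big([-W,W]\times[-3W,3W]\big),
\]
translated to have centre $(iD,jD)$. The tile of a $Z$-site is defined in the same way, with $W$ and $3W$ each increased by $\frac12$. The tile of $o$ is the half-plane below height $D$ together with the single arm $[D-W,D+W]\times[D,D+3W]$.

For each coupling $J_{uv}$ we add $\ell|J_{uv}|$ \emph{links}, numbered $t=0,1,\dots$. Suppose first that the $Z$-site $v$ is to the right of the $X$-site $u$. To describe link $t$, put the origin on the end of the right arm of $u$, at height $8ht$ above its middle. Add the \emph{tooth} $[0,4h]\times[-2h,2h]$ to the tile of $u$. Add to the tile of $v$ either the tooth
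\[
[3h+\tfrac12,\,6h+\tfrac12]\times[h+\tfrac12,\,3h+\tfrac12]
\]
or its mirror image in the horizontal axis. The choice is made after Lemma~\ref{lem:link}. For the other three directions, rotate this picture about the centre $(iD,jD)$ of $u=(i,j)$.

The \emph{wire} of a site is the boundary of its toothed tile, oriented with the tile on the left. An $X$-site gives an \emph{$X$-wire} in the primal graph, and a $Z$-site gives a \emph{$Z$-wire} in the dual graph. The wire of $o$ is a path from the right boundary to the left boundary, with an even number of edges. We call it the \emph{spanning wire}. The other wires are cycles.

Give both $(i,j)$ and $(i+\frac12,j+\frac12)$ the parity of $i+j$. \emph{Phase $s$} of a wire is the set of its edges whose tails have parity $s$. The two phases are complementary and of equal size, and each covers every check on the wire exactly once.

Finally, we cut the wire of each frozen site. From the middle of one of the two untoothed sides of an arm, delete the $W$ vertices of $W/2$ consecutive phase-$0$ edges. What remains is a path for which phase $0$ is a perfect matching.

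The checks on wires are called \emph{defects}, and our syndrome $S$ is the set of defects. For an assignment $\sigma$, let $E_\sigma=(x_\sigma,z_\sigma)$ be the error that takes phase $\sigma(u)$ from the wire of each site $u$, with the $X$-wires forming $x_\sigma$ and the $Z$-wires forming $z_\sigma$. It has syndrome $S$. Since $D$ is odd, its class is $L_{\sigma(o)}$, where $L_s=(1-s,0)$.

A qubit lying on both an $X$-wire and a $Z$-wire is a \emph{crossing}. Crossings, corners of wires and ends of wires are \emph{special points}. The layout has the following properties, for an absolute constant $K$.
\begin{description}
\item[(G1)] Special points are at distance at least $h-1$ from each other. If an axis-parallel square of side $h/2$ meets the wires, it does so in one straight piece, one corner, one end, or two straight pieces of different types that cross.
\item[(G2)] Every wire except the spanning wire has at most $KW$ edges. It is at distance at least $W$ from the boundaries and from all other wires of its type.
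\item[(G3)] Two vertices of a wire at distance $t$ are joined along that wire by at most $Kt$ edges. A vertex of the spanning wire at distance $t$ from the left or right boundary is joined to the corresponding end by at most $Kt$ edges.
\end{description}
The first two can be read off from the coordinates. Property (G3) is clear without the teeth, since each wire then has one of a few fixed shapes at scale $W$. With teeth, it follows from (G1) when $t<h/2$. For larger $t$, it follows because the teeth at most double the length of an arc, up to an additive $O(h)$.

\subsection{Links}

Each link has two crossings, and there are no other crossings.

\begin{lemma}\label{lem:link}
Every link between sites $u$ and $v$ has a sign $\rho\in\{0,1\}$ with the following property. In $E_\sigma$, its crossings carry one $Y$ and one $I$ if $\sigma(u)+\sigma(v)\equiv\rho\pmod 2$, and one $X$ and one $Z$ otherwise. The two choices of tooth for $v$ give different signs.
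\end{lemma}

\begin{proof}
Work in the coordinates used to define the link. The teeth overlap in a square that has a corner of each wire as two opposite vertices. On either wire, the crossings are the $h$-th edges from this corner in the two directions. So exactly one crossing is in $x_\sigma$, and exactly one is in $z_\sigma$. Changing either phase changes whether these are the same crossing. This gives $\rho$.

Now look at the crossing where the $X$-wire heads upwards. For the first choice of tooth, the primal and dual tails are $(4h,h)$ and $(4h-\frac12,h+\frac12)$. Their parities differ, so $\rho=1$. For the mirror image, the tails are $(4h,-h-1)$ and $(4h+\frac12,-h-\frac12)$. Their parities agree, so $\rho=0$. Translating or rotating the picture can only rename the phases of each wire, and so affects both signs equally.
\end{proof}

We choose sign $0$ for the links of positive couplings and sign $1$ for those of negative couplings. Exactly $\ell\score(\sigma)$ links then carry a $Y$ in $E_\sigma$. The rest of this section proves that the class probabilities behave as this count suggests.

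\begin{proposition}\label{prop:gadget}
There are constants $h_0$ and $p_0(\kappa)>0$ with the following property. Suppose that $\pi$ satisfies \eqref{eq:cond}, that $h\ge h_0$, and that $\delta:=ne^{-r}\le1/100$. Then there are $\Lambda>0$ and $\theta\ge2$ such that, with
\[
T_s=\sum_{\sigma:\,\sigma(o)=s}\theta^{\ell\score(\sigma)},
\]
we have, for $s\in\{0,1\}$,
\[
e^{-6\delta}T_s\le P_\pi(S,L_s)/\Lambda\le e^{6\delta}T_s+2e^{-d}(T_0+T_1).
\]
Each of the other two classes has $P_\pi(S,L)/\Lambda\le2e^{-d}(T_0+T_1)$.
\end{proposition}

The proof has three steps. We first show that every deviation from a nearest $E_\sigma$ has a cost proportional to its size. We then discard the large deviations, and finally sum over the small ones.

\subsection{Contours}

Two qubits are \emph{neighbours} if they are incident with a common primal or dual check. A qubit has at most eight neighbours, all within distance $1$. A \emph{contour} is an error $\Gamma=(\xi,\zeta)$ with empty syndrome whose \emph{support} $\xi\cup\zeta$ is non-empty and connected under this relation. Its size is $|\Gamma|=|\xi\cup\zeta|$. Two contours are \emph{compatible} if their supports are disjoint and no qubit of one is a neighbour of a qubit of the other. By the standard bound on connected sets, a given qubit lies in at most $(8e)^t3^t\le66^t$ contours of size $t$.

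Fix $\sigma$. Splitting $E\oplus E_\sigma$ into connected components gives a bijection between errors $E$ with syndrome $S$ and sets of pairwise compatible contours. Under this bijection,
\[
\Pr(E)=\Pr(E_\sigma)\prod_\Gamma f_\sigma(\Gamma),\qquad\text{where}\quad f_\sigma(\Gamma)=\frac{\Pr(E_\sigma\oplus\Gamma)}{\Pr(E_\sigma)}.
\]
The weight $f_\sigma(\Gamma)$ depends on $\sigma$ only through the restriction of $E_\sigma$ to the support of $\Gamma$. Let $\cost_\sigma(\Gamma)$ be the number of qubits not carrying $I$ in $E_\sigma\oplus\Gamma$, minus the same number for $E_\sigma$.

A contour that follows a whole wire just changes its phase, and need not cost anything. We therefore call $(\xi,\zeta)$ \emph{admissible} if $\xi$ contains at most half of the edges of each unfrozen $X$-wire, and $\zeta$ contains at most half of the edges of each unfrozen $Z$-wire.

Let $A$ be the set of qubits on $X$-wires, and $B$ the set on $Z$-wires. Write $\off(\xi)=|\xi\setminus A|$ and $\off(\zeta)=|\zeta\setminus B|$.

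\begin{lemma}\label{lem:off}
Every admissible contour has $|\xi|=O(\off(\xi))$ and $|\zeta|=O(\off(\zeta))$.
\end{lemma}

\begin{proof}
We treat $\xi$. The argument for $\zeta$ is the same, without a spanning wire. Since $\xi$ has even degree at every check, it is an edge-disjoint union of cycles and of paths between boundary vertices. It suffices to treat one such cycle or path $\gamma$.

Let $\omega$ be an $X$-wire sharing an edge with $\gamma$. We claim that
\begin{equation}\label{eq:arc}
|\gamma\cap\omega|\le K|\gamma\setminus\omega|\qquad\text{if $\gamma$ is a cycle or $\omega$ is the spanning wire.}
\end{equation}
Each maximal subpath of $\gamma\setminus\omega$ joins two vertices of $\omega$, or joins a vertex of $\omega$ to a boundary. Replace it by the arc of $\omega$ given by (G3). Let $\beta$ be the symmetric difference of these arcs, so that $|\beta|\le K|\gamma\setminus\omega|$. The subset $(\gamma\cap\omega)\oplus\beta$ of $\omega$ has even degree at every check. So either it is empty, or $\omega$ is unfrozen and it is all of $\omega$. In the first case, $|\gamma\cap\omega|=|\beta|$. In the second, admissibility gives $|\gamma\cap\omega|\le|\omega|-|\gamma\cap\omega|=|\beta|$. This proves \eqref{eq:arc}.

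If $\gamma$ is a cycle using edges of at most one $X$-wire, we are done. Otherwise, for every non-spanning $X$-wire that $\gamma$ uses, some maximal subpath of $\gamma\setminus A$ leads from that wire to another $X$-wire or to a boundary. By (G2), this subpath has at least $W$ edges, and it serves at most two wires. So at most $2K\off(\gamma)$ edges of $\gamma$ lie on non-spanning $X$-wires. By \eqref{eq:arc}, at most $K(2K+1)\off(\gamma)$ lie on the spanning wire.
\end{proof}

\subsection{The cost of an admissible contour is proportional to its size}

Fix $\sigma$ and an admissible contour $\Gamma=(\xi,\zeta)$. Put
\[
\Delta_A=|(x_\sigma\oplus\xi)\cap A|-|x_\sigma|,\qquad \Delta_B=|(z_\sigma\oplus\zeta)\cap B|-|z_\sigma|.
\]
Let $\nu$ be the number of crossings that carry $Y$ in $E_\sigma\oplus\Gamma$ but not in $E_\sigma$. We bound the cost qubit by qubit. On $A\setminus B$ we ignore $\zeta$, on $B\setminus A$ we ignore $\xi$, and at crossings we use inclusion--exclusion. This gives
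\begin{equation}\label{eq:cost}
\cost_\sigma(\Gamma)\ge|(\xi\cup\zeta)\setminus(A\cup B)|+\Delta_A+\Delta_B-\nu.
\end{equation}

The set $\xi\cap A$ splits into maximal paths, which we call \emph{runs}. The edges of a run are alternately in and out of $x_\sigma$, so each run contributes at least $-1$ to $\Delta_A$. Each end of a run is either a boundary vertex or is incident with an edge of $\xi\setminus A$. Different ends give different edges, because no edge outside $A$ joins two vertices of $X$-wires. Let $\tau(\xi)$ count the edges of $\xi\setminus A$ that have an endpoint on an $X$-wire. Then
\begin{equation}\label{eq:runs}
-\Delta_A\le\text{number of runs}\le\tfrac12\big(\tau(\xi)+\text{number of run ends on a boundary}\big).
\end{equation}
The same holds in the dual graph for $\zeta$ and $\Delta_B$.

\begin{lemma}\label{lem:local}
If $|\Gamma|\le h/4$, then $\cost_\sigma(\Gamma)\ge1$.
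\end{lemma}

\begin{proof}
The cost is an integer, so it is enough to show that it is positive.

Suppose first that the support avoids $B$. If $\xi\ne\emptyset$, then $\off(\xi)\ge2$. This is because $\xi$ is too small to contain a wire, and no edge outside $A$ has both endpoints on $X$-wires or boundaries. At most one run end is on a boundary, so \eqref{eq:runs} gives
\[
\cost_\sigma(\Gamma)\ge\off(\xi)+\Delta_A\ge\tfrac12(\off(\xi)-1)>0.
\]
If $\xi=\emptyset$, the cost is $|\zeta\setminus x_\sigma|$. The set $\zeta$ is too small to cross the code, so it turns at some dual check. The two qubits at the turn share a primal vertex, and cannot both lie in the matching $x_\sigma$. So the cost is again positive. The case in which the support avoids $A$ is symmetric.

Now suppose that the support meets both $A$ and $B$. By (G1), we may take $A$ to be locally a row of horizontal qubits, and $B$ a column of horizontal qubits, meeting at a crossing $e_0$. Both $\xi$ and $\zeta$ are unions of cycles. Let $a$ and $b$ be their numbers of runs. Let $V$ count the vertical qubits in the support, and let $H$ count its horizontal qubits outside $A\cup B$. Then \eqref{eq:cost} and \eqref{eq:runs} give
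\[
\cost_\sigma(\Gamma)\ge V+H+\Delta_A+\Delta_B-\nu,\quad \Delta_A\ge-a,\quad\Delta_B\ge-b,\quad V\ge\max(2a,2b)\ge a+b.
\]
Every column of horizontal qubits meets $\xi$ evenly, and every row of them meets $\zeta$ evenly. Hence
\[
H\ge|(\xi\cap A)\setminus\{e_0\}|\quad\text{and}\quad H\ge|(\zeta\cap B)\setminus\{e_0\}|.
\]

If $\nu=1$, then $e_0$ lies in $\xi\setminus x_\sigma$ or in $\zeta\setminus z_\sigma$. The two cases are alike, so assume the first and consider the run through $e_0$. If it has one edge, it contributes $+1$ to $\Delta_A$. If it has two, it contributes $0$ and $H\ge1$. If it has more, then $H\ge2$. In each case $H+\Delta_A\ge2-a$, so the cost is at least $1$.

If $\nu=0$, the cost is at least $(V-a-b)+H$, so we may assume that $H=0$. Then $a,b\le1$. A primal cycle contains two vertical qubits at the same height, and a dual cycle contains two on the same vertical line. So $V\ge2$, and $V\ge3$ if $a=b=1$. In all cases $V>a+b$.
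\end{proof}

\begin{lemma}\label{lem:peierls}
There are absolute constants $c>0$ and $h_0$ such that, if $h\ge h_0$, every admissible contour satisfies $\cost_\sigma(\Gamma)\ge c|\Gamma|$.
\end{lemma}

\begin{proof}
Let $m$ be the number of special points within distance $4$ of the support. The support is connected, so (G1) gives $m=O(1+|\Gamma|/h)$.

Call an edge of $\xi$ \emph{free} if it is outside $A\cup B$ and has no endpoint on an $X$-wire. Define free edges of $\zeta$ dually, and write $\free(\cdot)$ for their number. In \eqref{eq:cost}, bound the first term below by $\frac12|\xi\setminus(A\cup B)|+\frac12|\zeta\setminus(A\cup B)|$, and apply \eqref{eq:runs}. Away from special points, the edges counted by $\tau$ lie outside $A\cup B$, so their contributions cancel. We obtain
\[
\cost_\sigma(\Gamma)\ge\tfrac12\big(\free(\xi)+\free(\zeta)\big)-O(m).
\]

Consider an edge of $\xi\setminus A$ that is not free and is at distance more than $4$ from every special point. Either it leaves a straight piece of $X$-wire at a right angle, or it lies across a straight piece of $Z$-wire. In the first case take its endpoint off the wire, and in the second take either endpoint. This endpoint is a check, so it meets another edge of $\xi$, and that edge is free by (G1). An edge shares an endpoint with at most six others. Hence $\off(\xi)\le7\free(\xi)+O(m)$, and similarly for $\zeta$.

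Combining these bounds with Lemma~\ref{lem:off}, and taking $h$ large enough to absorb the term $O(|\Gamma|/h)$, we get
\[
\cost_\sigma(\Gamma)\ge c_1|\Gamma|-c_2
\]
for absolute constants $c_1,c_2>0$. This is at least $c_1|\Gamma|/2$ when $|\Gamma|\ge2c_2/c_1$. Smaller contours have cost at least $1$ by Lemma~\ref{lem:local}, provided that $h_0\ge8c_2/c_1$.
\end{proof}

From now on, $h\ge h_0\ge80$. Let $q=\max(p_X,p_Y,p_Z)/p_I$. Relative to $I$, each other label has probability between $q/\kappa$ and $q$. So if $q\le1$, admissible contours satisfy $f_\sigma(\Gamma)\le(\kappa q^c)^{|\Gamma|}$. Choose $p_0(\kappa)$ so that \eqref{eq:cond} implies
\begin{equation}\label{eq:q}
\kappa q^c\le e^{-12}\quad\text{and}\quad\kappa q\le e^{-37}.
\end{equation}
Then, for every $\sigma$ and every qubit $e_0$,
\begin{equation}\label{eq:sum}
\sum_{\text{admissible }\Gamma\ni e_0}f_\sigma(\Gamma)e^{2|\Gamma|}\le\sum_{t\ge1}(66e^{-10})^t\le\frac1{100}.
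\end{equation}

\subsection{Large contours can be ignored}

Call a contour \emph{small} if its size is at most $r$, and \emph{large} otherwise. Small contours are admissible. Let $\Xi_\sigma$ be the partition function of the polymer model of small contours with weights $f_\sigma$. Then $R_\sigma=\Pr(E_\sigma)\,\Xi_\sigma$ is the probability of the set of errors that differ from $E_\sigma$ by small contours only.

\begin{lemma}\label{lem:large}
Under the hypotheses of Proposition~\ref{prop:gadget}, let $R(L)$ be the sum of $R_\sigma$ over those $\sigma$ for which $E_\sigma$ has class $L$. Then
\[
(1-\delta)R(L)\le P_\pi(S,L)\le(1+\delta)R(L)+e^{-d}\sum_\sigma R_\sigma.
\]
\end{lemma}

\begin{proof}
For an error $E=(x,z)$ with syndrome $S$, define an assignment $\sigma_E$ as follows. On each unfrozen wire, choose the phase that disagrees with $x$ (or with $z$, for a $Z$-wire) on fewer edges of the wire, choosing $0$ in a tie. The phases are complementary, so all contours of $E\oplus E_{\sigma_E}$ are admissible. Note also that a contour whose class is not $(0,0)$ joins two opposite boundaries, and so has size at least $d$.

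For the upper bound, fix $\sigma$. By \eqref{eq:sum}, the large admissible contours have total weight at most $ne^{-2r}/100\le\delta/100$. Drop all compatibility constraints involving them. We find that the errors with $\sigma_E=\sigma$ have probability at most $e^{\delta/100}R_\sigma\le(1+\delta)R_\sigma$. If such an error is not in the class of $E_\sigma$, it has a contour of size at least $d$. In the same way, these errors have probability at most $(ne^{-2d}/100)(1+\delta)R_\sigma\le e^{-d}R_\sigma$. Now sum over $\sigma$.

For the lower bound, the errors counted by $R_\sigma$ all lie in the class of $E_\sigma$. It suffices to show that those with $\sigma_E\ne\sigma$ have probability at most $\delta R_\sigma$, since the remaining sets are disjoint for different $\sigma$. If $\sigma_E\ne\sigma$, there is a wire $\omega$ such that the contours meeting $\omega$ have total size at least $|\omega|/2$. For a given $\omega$, Markov's inequality and \eqref{eq:sum} bound the probability of these errors by
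\[
R_\sigma\,e^{-|\omega|/2}\prod_{\text{small $\Gamma$ meeting }\omega}\big(1+f_\sigma(\Gamma)e^{|\Gamma|}\big)
\le R_\sigma\,e^{-|\omega|/2+|\omega|/100}\le e^{-r}R_\sigma.
\]
There are at most $n$ wires.
\end{proof}

\subsection{Small contours feel the phases only at the crossings}

\begin{lemma}\label{lem:small}
Under the hypotheses of Proposition~\ref{prop:gadget}, there are $\Lambda>0$ and $\theta\ge2$ such that, for every $\sigma$,
\[
\big|\log R_\sigma-\log\Lambda-\ell\score(\sigma)\log\theta\big|\le4\delta.
\]
\end{lemma}

\begin{proof}
A contour incompatible with $\Gamma$ contains one of at most $9|\Gamma|$ qubits. So \eqref{eq:sum} allows us to apply Theorem~\ref{thm:kp} and write $\log\Xi_\sigma=\sum_C\Phi_\sigma(C)$. The support of a cluster is the union of the supports of its members, and it is connected. Every qubit $e_0$ lies in a contour of size at most $4$, formed by the qubits at one check. Therefore
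\begin{equation}\label{eq:cluster}
\sum_{C\text{ with $e_0$ in its support}}|\Phi_\sigma(C)|\,e^{\|C\|}\le4.
\end{equation}
In particular, the clusters with $\|C\|>r$ contribute at most $4ne^{-r}=4\delta$ in absolute value. We discard them.

For a remaining cluster $C$, let $F(C)$ be the set of defects $v$ such that the support of $C$ contains an edge of the wire of $v$ incident with $v$. If $F(C)$ is empty, then $\Phi_\sigma(C)$ does not depend on $\sigma$. We share every other term equally among its defects, so that $v$ receives
\[
u_\sigma(v)=\sum_{C:\ \|C\|\le r,\ v\in F(C)}\frac{\Phi_\sigma(C)}{|F(C)|}.
\]
This share is determined by the lattice, the wires and $E_\sigma$ within distance $r+1$ of $v$. All qubits have the same channel, so the share is preserved by isometries of this local picture that respect the primal and dual graphs.

The \emph{window} of a special point is the set of defects within distance $2r$ of it. By (G1), the windows are disjoint, and the shares in a window depend only on the corner, end or crossing at its centre. We add up the shares in five groups.
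\begin{enumerate}
\item A defect $v$ in no window sees only a straight wire. The reflection that fixes $v$ and reverses the wire exchanges the two phases. So $u_\sigma(v)$ does not depend on $\sigma$.
\item At a corner, reflection in the bisector preserves the window and exchanges the two phases. So the total share of the window does not depend on $\sigma$.
\item At an end of a frozen wire, the local picture does not depend on $\sigma$.
\item The spanning wire has an even number of edges, so each phase contains exactly one of its end edges. Changing the phase swaps the local pictures at the two ends, up to reflection. So the total share of these two windows does not depend on $\sigma$.
\item At a crossing, let $\alpha$ and $\beta$ in $\{0,1\}$ indicate whether the crossing lies in $x_\sigma$ and in $z_\sigma$. These bits determine the local picture up to isometry. So the total share of the window is $g_{\alpha\beta}$, with the same four numbers $g_{\alpha\beta}$ at every crossing. All four patterns occur, as $\sigma$ varies, in a link at $o$.
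\end{enumerate}

The sizes of $x_\sigma$ and $z_\sigma$ do not depend on $\sigma$. Hence $\log\Pr(E_\sigma)$ is a constant plus $\eta$ for each qubit carrying $Y$, where, by \eqref{eq:q},
\[
\eta=\log\frac{p_Ip_Y}{p_Xp_Z}\ge\log\frac1{\kappa q}\ge37.
\]
By Lemma~\ref{lem:link}, a link of a satisfied coupling contributes $\eta+g_{11}+g_{00}$, and any other link contributes $g_{10}+g_{01}$. This gives the required estimate, with
\[
\log\theta=\eta+g_{11}+g_{00}-g_{10}-g_{01}.
\]

It remains to bound $\theta$. A cluster enters $g_{\alpha\beta}$ with a coefficient in $[0,1]$ that does not depend on $\alpha$ or $\beta$. If its support misses one of the two wires, its term depends on only one of these bits, and cancels in $\log\theta$. Otherwise, its support contains an edge of the $X$-wire at some signed offset $t$ from the crossing, and also reaches the $Z$-wire. This forces $\|C\|\ge|t|$. By \eqref{eq:cluster}, such clusters contribute at most $\sum_{t\in\mathbb Z}4e^{-|t|}<9$ in absolute value to each $g_{\alpha\beta}$. Hence $\log\theta\ge37-36=1$.
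\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gadget}]
By Lemma~\ref{lem:small}, $R(L_s)/\Lambda$ lies between $e^{-4\delta}T_s$ and $e^{4\delta}T_s$. For the other two classes, $R(L)=0$. Substitute these bounds in Lemma~\ref{lem:large}, using $1-\delta\ge e^{-2\delta}$ and $e^{4\delta}\le2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:pp} and~\ref{thm:gap}}

\subsection{From circuits to grid systems}

Call an assignment \emph{optimal} if it has maximum score. The following encoding is of a standard kind, and we include it for completeness.

\begin{lemma}\label{lem:circuit}
Given a Boolean circuit $\varphi$ with one output and a bit $b$, one can construct in polynomial time a grid system, with polynomially bounded couplings, that has the following property.
\begin{itemize}
\item If $b=0$, the optimal ass!ignments $\sigma$ correspond bijectively to the inputs $y$ of $\varphi$, and $\sigma(o)=\varphi(y)$.
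\item If $b=1$, every optimal assignment has $\sigma(o)=1$ if $\varphi$ is satisfiable, and $\sigma(o)=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Using planar crossovers~\cite{McColl}, make $\varphi$ a planar circuit of NAND gates. Give each gate its own input variables $u,v$ and output variable $w$. Give it the penalty
\[
uv-2(u+v)(1-w)+3(1-w),
\]
which is a non-negative integer and vanishes exactly when $w=1-uv$. Introduce variables for the circuit inputs, for the branch points of binary fan-out trees, and for $o$. Join them along the connections of the circuit by equality penalties $[u\ne v]$, with $o$ joined only to the output variable $w_{\rm out}$. The total penalty $Q$ vanishes exactly on the correct evaluations of the circuit, and its interaction graph is planar with maximum degree at most $3$.

We have $2uv=u+v-[u\ne v]$. Also, a linear term $u$ equals $[u\ne u']$ for a new frozen variable $u'$ attached to $u$. So, up to an additive constant,
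\[
2(2Q-b\,w_{\rm out})=\sum_{uv}J_{uv}[u\ne v],
\]
with bounded integer coefficients, on a planar graph of maximum degree at most $4$ in which $o$ has degree $1$. Minimising this sum is the same as maximising the score. For $b=0$, the minimisers are the correct evaluations. For $b=1$, an incorrect evaluation has $2Q-w_{\rm out}\ge1$, while a correct one has value $-1$ or $0$ according to its output. So both required properties hold on this graph.

Now draw the graph on a grid of polynomial size, with edges represented by internally disjoint grid paths and with $o$ on the outer face~\cite{Tamassia}. After refining and translating the grid, we can prolong the path at $o$ through the outer face so that it ends with the step from $(1,2)$ to $(1,1)$, and the rest of the drawing lies above the first row. On each path, one edge keeps the original coupling and the others receive the coupling $1+\sum|J_{uv}|$. All other couplings are zero. An optimal assignment must satisfy all of the large couplings, so the optimal assignments of the two systems correspond bijectively.
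\end{proof}

\subsection{The reductions}

Both reductions use the same parameters, apart from a fixed integer $a\ge2$. Given a grid system from Lemma~\ref{lem:circuit}, let $N$ be the largest of $k^2$, $\max|J_{uv}|$ and a sufficiently large constant depending on $a$. Construct the syndrome $S$ with
\[
h=40N\qquad\text{and}\qquad\ell=N^a.
\]
Then $\ell\le d=O(N^{a+3})$, so the construction takes polynomial time. It does not depend on $\pi$. Also $\delta=ne^{-2N}\le2^{-N}/100$, so Proposition~\ref{prop:gadget} applies.

Let $M$ be the maximum score, and let $m_s$ be the number of optimal assignments with $\sigma(o)=s$. Write $\widehat P(L)=P_\pi(S,L)/(\Lambda\theta^{\ell M})$. There are at most $2^N$ assignments, and $\theta\ge2$. Hence
\[
m_s\le T_s\,\theta^{-\ell M}\le m_s+2^{N-\ell}\quad\text{and}\quad (T_0+T_1)\,\theta^{-\ell M}\le2^N.
\]
Since $d\ge\ell$, Proposition~\ref{prop:gadget} gives
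\begin{equation}\label{eq:final}
e^{-6\delta}m_s\le\widehat P(L_s)\le e^{6\delta}m_s+2^{N+2-\ell},\qquad
\widehat P(L)\le2^{N+2-\ell}\quad\text{for }L\notin\{L_0,L_1\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
It is PP-hard to decide whether a circuit $\varphi$ accepts more than half of its inputs. We may assume that it does not accept exactly half. Indeed, if $\varphi$ accepts $t$ out of $2^m$ inputs, then two more input bits give a circuit that accepts $2t+2^m-1$ out of $2^{m+2}$. This number is odd, and it exceeds $2^{m+1}$ exactly when $t>2^{m-1}$.

Use Lemma~\ref{lem:circuit} with $b=0$, and take $a=2$. Then $m_1$ and $m_0$ are the numbers of accepted and rejected inputs. As $m_s\le2^N$ and $\delta\le2^{-N}/100$, the bounds \eqref{eq:final} show that $|\widehat P(L_s)-m_s|<1/4$, and that the other two classes have $\widehat P(L)<1/4$. The integers $m_0$ and $m_1$ are distinct. So the most likely class is unique, and it is $L_1$ exactly when $m_1>m_0$.

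If $\pi$ is rational, then $P_\pi(S,L)$ becomes a \#P function when multiplied by the $n$-th power of a common denominator. Comparing two classes is therefore in PP. A class is most likely when three such comparisons hold, and PP is closed under intersection~\cite{BRS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We reduce from circuit satisfiability. Use Lemma~\ref{lem:circuit} with $b=1$, and take $a=\lceil4/\varepsilon\rceil$. Let $s=1$ if $\varphi$ is satisfiable, and $s=0$ otherwise. Then $m_s\ge1$ and $m_{1-s}=0$. By \eqref{eq:final}, we have $\widehat P(L_s)\ge1/2$, while each other class has $\widehat P(L)\le2^{N+2-\ell}$. So, conditioned on $S$, the class differs from $L_s$ with probability at most $2^{N+5-\ell}\le2^{-\ell/2}$.

Finally, $d^{1-\varepsilon}=O(N^{(a+3)(1-\varepsilon)})=O(N^{a-1})$, which is at most $\ell/2$ because $N$ is large. Thus $S$ satisfies the promise, and its most likely class tells us whether $\varphi$ is satisfiable.
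\end{proof}

\end{document}
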